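\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\mc}{mc}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\org}{\mathbf{0}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{A Power Function with Prescribed Finite Gaps Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, 03E55}
\keywords{Extender based Radin forcing, Easton's theorem, Generalized continuum hypothesis, Singular cardinal hypothesis}

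\begin{document}

\begin{abstract}
We prove an Easton theorem for finite gaps which includes the singular cardinals. Assume GCH, let $\kappa$ be $(\kappa+\omega)$-strong, and let $g\colon\kappa\to\omega\setminus\{0\}$. Suppose that $\alpha+g(\alpha)$ is monotone and that, below each $\delta$ of uncountable cofinality, $g$ has a constant value $\ge g(\delta)$ on a club. Then in a generic extension $\kappa$ is inaccessible and $2^{\aleph_\alpha}=\aleph_{\alpha+g(\alpha)}$ for all $\alpha<\kappa$.

Constant $g$ gives Merimovich's fixed gap theorem. For $g$ definable in $L$ it follows that monotonicity and Silver's theorem are the only restrictions.
\end{abstract}
\maketitle

\section{Introduction}

On the regular cardinals the power function is completely understood. Easton \cite{Easton} showed that it obeys monotonicity, K\"onig's theorem, and nothing else. On the singular cardinals there are further rules. Silver \cite{Silver} proved that if $\lambda$ is a singular strong limit of uncountable cofinality, $n<\omega$, and $2^\mu\le\mu^{+n}$ for stationarily many $\mu<\lambda$, then $2^\lambda\le\lambda^{+n}$.

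Much is known about a single singular cardinal. Magidor \cite{Magidor} made $\aleph_\omega$ the first failure of GCH, and the extender based forcing of Gitik and Magidor \cite{GMag} gives any finite gap there. Gitik and Merimovich \cite{GMer97} combined a finite gap at $\aleph_\omega$ with an arbitrary monotone pattern of finite gaps below it. For uncountable cofinality see Segal \cite{Segal}, Merimovich \cite{Mer03} and Jirattikansakul \cite{Jir}.

Few models have a prescribed behavior at \emph{all} cardinals together with failures of the singular cardinal hypothesis. Foreman and Woodin \cite{FW} made GCH fail everywhere. Cummings \cite{Cummings} obtained gap $2$ at the limit cardinals and GCH at the successors. Merimovich \cite{Mer07} obtained $2^\lambda=\lambda^{+n}$ for all $\lambda$, for any fixed $n$; he reports that Woodin had an unpublished proof. Friedman and Golshani \cite{FG} reached such a model from a model of GCH without changing cofinalities. In a different direction, Gitik and Merimovich \cite{GMer06} and Gitik and Jirattikansakul \cite{GJ} produced different gaps on different stationary classes.

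Merimovich points out that his method repeats one pattern along a club and creates no gap at singular cardinals off that club. He asks which patterns an Easton theorem for all cardinals should allow \cite[\S12]{Mer07}. Gitik \cite[\S5]{Gitik} records one more rule, valid when the core model satisfies $o(\alpha)\le\alpha^{+n}$ for a fixed $n$ and all $\alpha$: below a singular cardinal of uncountable cofinality, a finite gap that occurs stationarily often occurs on a club. He expects no further restriction at this level, apart from the need for large cardinals. We realize every pattern that obeys these rules at all indices.

\begin{theorem*}
Assume GCH. Let $g\colon\kappa\to\omega\setminus\{0\}$, where $\kappa$ is inaccessible and is $(\kappa+n+1)$-strong for each value $n$ which $g$ takes at a limit ordinal. Suppose that
\begin{enumerate}
\item[(G1)] $g(\alpha)\le g(\alpha+1)+1$ for all $\alpha<\kappa$;
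\item[(G2)] for every $\delta<\kappa$ of uncountable cofinality there is $n\ge g(\delta)$ such that $g$ has constant value $n$ on a club subset of $\delta$.
\end{enumerate}
Then in a set generic extension $\kappa$ is inaccessible and $2^{\aleph_\alpha}=\aleph_{\alpha+g(\alpha)}$ for every $\alpha<\kappa$.
\end{theorem*}

So $V_\kappa$ of the extension is a model of ZFC with the prescribed power function. For constant $g$ this is the consistency theorem of \cite{Mer07}, from an assumption at the same level. In general $g$ need not be bounded or periodic, on the regular or on the singular cardinals. For functions definable in $L$ we obtain an exact characterization (Corollary \ref{constructible}).

We use extender based Radin forcing \cite{Radin,Mer03}, in a presentation adapted from \cite{Mer11}, with two changes. First, between successive points of the Radin sequence we insert Prikry type forcings of the same kind, built earlier in a recursion. Inserting extender based Prikry forcing was suggested, without proof, in \cite[\S12.1]{Mer07}. Second, there is no preparation forcing. In \cite{Mer07} the preparation changes the power function just above the Radin points and supplies generic filters over ultrapowers, a device due to Woodin. Here each condition carries a Cohen condition which approximates such a filter, and the notion of measure one set depends on it. All of the work is therefore done over a model of GCH.

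Section \ref{sequences} introduces extender sequences and large sets, and Section \ref{segments} the forcings to be interleaved. The main forcing is defined in Section \ref{forcing}, and its basic properties are in Section \ref{basic}. Section \ref{homogeneity} has a fusion lemma, which gives Prikry's condition in Section \ref{prikry} and a form of properness in Section \ref{properness}. Section \ref{cardinals} computes cardinals and powers. The theorem is proved in Section \ref{consistency}, and Section \ref{remarks} has examples and limitations.

\section{Extender sequences}\label{sequences}

We assume GCH in $V$ throughout. $\Add(\rho,\sigma)$ is the set of partial functions from $\sigma$ to $2$ of size $<\rho$, and $\Col(\rho,\sigma)$ is the set of partial functions from $\rho$ to $\sigma$ of size $<\rho$. Stronger conditions are smaller, and $\mu$-closed refers to sequences of length $<\mu$. Fix $1\le n<\omega$.

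\begin{definition}
An \emph{$n$-sequence} on an inaccessible $\kappa=\kappa_u$ is an object
\[u=\seq{\kappa,\seq{E_\xi\mid\xi<o(u)}}\in H(\kappa^{+n+1})\]
such that each $E_\xi$ is a short extender with critical point $\kappa$, whose ultrapower $j_\xi\colon V\to M_\xi$ satisfies
\[{}^\kappa M_\xi\subseteq M_\xi,\qquad H(\kappa^{+n})\subseteq M_\xi,\qquad u\res\xi\in (H(\kappa^{+n+1}))^{M_\xi}.\]
We allow $o(u)=0$.
\end{definition}

By GCH, $\kappa^{+n}<j_\xi(\kappa)<\kappa^{+n+1}$. Put $\chi_u=\sup_{\xi<o(u)}j_\xi(\kappa)$, so $\chi_u<\kappa^{+n+1}$. For $l\le\omega$ let $\Lambda^l_u=\kappa^{+l}$ if $o(u)=0$, and $\Lambda^l_u=(\kappa^{+l})^{M_0}$ otherwise. In both cases $\Lambda_u^l=\kappa^{+l}$ for $l\le n$.

Suppose that $N\supseteq H(\kappa^{+n})$ is an inner model closed under $\kappa$-sequences, and $u\in(H(\kappa^{+n+1}))^N$. The ultrapower map of $N$ by $E_\xi$ is $j_\xi\res N$. Its target is closed under $\kappa$-sequences and agrees with $M_\xi$ up to rank $j_\xi(\kappa)$. Hence $u$ is an $n$-sequence in $N$, with the same $\chi_u$ and $\Lambda^l_u$. In particular this applies to $u\res\xi$ in $M_\xi$.

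\begin{claim}\label{existence}
Let $\kappa$ be $(\kappa+n+1)$-strong. There is $\seq{E_\xi\mid\xi<\kappa^{+n+1}}$ all of whose proper initial segments give $n$-sequences on $\kappa$. Stationarily many $\lambda<\kappa$ carry an $n$-sequence of length $\lambda$.
\end{claim}

\begin{proof}
Let $j\colon V\to M\supseteq V_{\kappa+n+1}$ have critical point $\kappa$. Let $T$ be transitive and closed under $\kappa$-sequences, with $H(\kappa^{+n})\subseteq T\subseteq H(\kappa^{+n+1})$. Then $\{j(h)(a)\mid h\colon V_\kappa\to V,\ a\in T\}$ is an elementary submodel of $M$ closed under $\kappa$-sequences. Its transitive collapse includes $T$ and is the ultrapower by a short extender of size $|T|$.

Given $u\res\xi$, choose such a $T$ of size $\kappa^{+n}$ containing $u\res\xi$ and a map of $\kappa^{+n}$ onto its transitive closure. Let $E_\xi$ be the resulting extender. Finally, $T=H(\kappa^{+n+1})$ gives an ultrapower in which $u\res\kappa$ is an $n$-sequence, and the last assertion follows by reflection.
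\end{proof}

Let $\CC_\kappa=\prod_{i=1}^n\Add(\kappa^{+i},\kappa^{+\omega})$. It is $\kappa^+$-closed and $\kappa^{+n+1}$-c.c. Inclusion, union and restriction of its members are taken coordinatewise. For $\xi<o(u)$ let $\CC^\xi=(\CC_\kappa)^{M_\xi}\subseteq\CC_\kappa$.

\begin{lemma}\label{guide}
Let $\xi<o(u)$ and $c\in\CC_\kappa$.
\begin{enumerate}
\item If $Y\in M_\xi$ is a subset of $(\kappa^{+\omega})^{M_\xi}$ of size $\le\kappa^{+n}$ in $M_\xi$, then $c\res Y\in\CC^\xi$. In particular $c\res\chi_{u\res\xi}\in\CC^\xi$.
\item Let $W\subseteq\CC^\xi$, $W\in M_\xi$. If $c$ is incompatible with every member of $W$, then so is some $c_0\subseteq c$ in $\CC^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An injection of $Y$ into $\kappa^{+n}$ lying in $M_\xi$ copies $c\res Y$ to a member of $H(\kappa^{+n})$.

(2) In $M_\xi$ take an antichain $W'$ which is maximal among the extensions of members of $W$. Let $Y$ be the union of the domains occurring in $W'$, and $c_0=c\res Y$. If $c_0$ were compatible with a member of $W$, it would be compatible with some $w\in W'$. Then $c$ would be compatible with $w$.
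\end{proof}

\begin{definition}
Let $o(u)>0$. A \emph{step at $u$} is a triple $\nu=(v,\pi,c)$ such that
\begin{enumerate}
\item $v$ is an $n$-sequence with $\kappa_v<\kappa_u$, and $c\in\CC_{\kappa_v}$;
\item $\pi$ is a partial injection from $\Lambda^\omega_u$ to $\Lambda^\omega_v$ of size $\le\kappa_v$;
\item $\alpha<\Lambda^l_u\iff\pi(\alpha)<\Lambda^l_v$ for all $\alpha\in\dom\pi$ and $l<\omega$.
\end{enumerate}
We write $v_\nu,\pi_\nu,c_\nu,\kappa_\nu$ for $v,\pi,c,\kappa_v$. If $\nu'=(v',\pi',c')$ is a step at $v$, then $\nu'\circ\nu=(v',\pi'\circ\pi,c')$ is a step at $u$. For a set $A$ of steps at $u$ let $A^\nu=\{\nu'\mid\nu'\circ\nu\in A\}$.

A \emph{support} of $A$ is a set $d\subseteq\Lambda_u^\omega$ of size $\le\kappa_u$ such that membership of $(v,\pi,c)$ in $A$ depends only on $(v,\pi\res d,c)$.
\end{definition}

There are $\kappa^{+n}$ sets which have a support. If $d$ supports $A$, then $\pi_\nu''d$ supports $A^\nu$. For $0<\xi<o(u)$ the steps at $u$ and at $u\res\xi$ are the same, whether computed in $V$ or in $M_\xi$. For $\xi<o(u)$ and $c\in\CC^\xi$ put
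\[\mc_\xi(d,c)=(u\res\xi,\ (j_\xi\res d)^{-1},\ c).\]
In $M_\xi$ this is a step at $j_\xi(u)$.

\begin{definition}
Let $c\in\CC_\kappa$. A set $A$ with support $d$ is \emph{$(\xi,c)$-large} if there is $c_0\subseteq c$ in $\CC^\xi$ such that $\mc_\xi(d,c_1)\in j_\xi(A)$ whenever $c_0\subseteq c_1\in\CC^\xi$. It is \emph{$c$-large} if this holds for all $\xi<o(u)$.
\end{definition}

The choice of $d$ does not matter. Largeness depends only on $c\res\chi_u$ and persists when $c$ is extended. A large set is nonempty by elementarity.

\begin{lemma}\label{large}
\begin{enumerate}
\item If $A_i$ is $(\xi,c)$-large for each $i<\kappa$, then so are $\{\nu\mid\forall i<\kappa_\nu\ \nu\in A_i\}$ and the intersection of any fewer than $\kappa$ of the $A_i$.
\item Let $d$ support $A$, and let $\zeta<\xi<o(u)$ and $c\in\CC^\xi$. Then $j_\xi(A)^{\mc_\xi(d,c)}=A$. Moreover, $A$ is $(\zeta,c)$-large for $u$ iff in $M_\xi$ it is $(\zeta,c)$-large for $u\res\xi$.
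\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take the union of the supports and the union of the witnesses $c_0$. The latter is in $\CC^\xi$ since $M_\xi$ is closed under $\kappa$-sequences. For (2) note that $(v,\pi,c')\circ\mc_\xi(d,c)=j_\xi((v,\pi\res d,c'))$. The last assertion holds because $M_\xi$ computes $j_\zeta(A)$ and $\CC^\zeta$ correctly.
\end{proof}

\section{Interleaved forcing notions}\label{segments}

Until Section \ref{consistency}, $g$ is a function from a limit ordinal to $\omega\setminus\{0\}$ which satisfies (G1). Equivalently, $\alpha+g(\alpha)$ is nondecreasing. All indices lie in its domain.

Our forcing notions carry a direct extension order ${\le^*}\subseteq{\le}$. For Cohen and collapse forcings ${\le^*}={\le}$, and products are ordered coordinatewise. A forcing is \emph{$\theta$-Prikry} if, given a name for a member of a ground model set of size $\theta$, each condition has a direct extension deciding it. The next lemma is a form of Easton's lemma.

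\begin{lemma}\label{reduction}
Let $\mu$ be regular, $P$ be $\mu$-c.c., $(Q,\le^*)$ be $\mu$-closed, and $\dot\tau$ be a $P\times Q$-name for an ordinal. Say that $q$ \emph{reduces} $\dot\tau$ if, for all $p$, whenever $(p,q')$ decides $\dot\tau$ for some $q'\le^*q$, already $(p,q)$ decides it.
\begin{enumerate}
\item The conditions which reduce $\dot\tau$ form a $\le^*$-dense open set.
\end{enumerate}
Suppose also that $Q$ is $\theta$-Prikry, where $|P|,\mu\le\theta$.
\begin{enumerate}
\item[(2)] If $\Vdash\dot\tau\le\theta$ and $q$ reduces $\dot\tau$, then $q$ forces $\dot\tau$ to be equal to a $P$-name. Here the Prikry property is needed only at $q$.
\item[(3)] $P\times Q$ adds the same bounded subsets of $\mu$ as $P$. Also $Q$ forces that $\mu$ is regular and $P$ is $\mu$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Openness is clear. Below a given member of $Q$ build, for as long as possible, a $\le^*$-decreasing sequence $q_i$ and an antichain $p_i$ with $(p_i,q_i)$ deciding $\dot\tau$. At some stage before $\mu$ we have a lower bound $q$ below which the construction cannot continue. Suppose $q'\le^*q$ and $(p,q')\Vdash\dot\tau=\beta$. Every extension of $p$ is compatible with some $p_i$, and for this $i$ the value decided is $\beta$. Hence $(p,q)\Vdash\dot\tau=\beta$.

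(2) Given $p$, take a $Q$-name for a pair $(p',\beta)$ such that $p'\le p$ and $(p',q'')\Vdash\dot\tau=\beta$ for some $q''$ in the generic. If $q'\le^*q$ decides this pair, then $(p',q')$ decides $\dot\tau$, and hence so does $(p',q)$. Thus $(p',q)$ decides $\dot\tau$ for densely many $p'$.

(3) For a subset of $\delta<\mu$ apply (1) and (2) to each of its bits. Deciding values along a $\le^*$-decreasing sequence shows that $Q$ keeps $\mu$ regular. It also turns a name for an antichain of $P$ of size $\mu$ into such an antichain in $V$.
\end{proof}

\begin{definition}
Let $\alpha<\alpha'$ be non-limit ordinals and $\mu<\mu'$ be regular. A forcing $P$ is a \emph{segment from $(\alpha,\mu)$ to $(\alpha',\mu')$} if the following hold.
\begin{enumerate}
\item[(S1)] $(P,\le^*)$ is $\mu$-closed and $P$ is $\mu^{+\omega}$-Prikry.
\item[(S2)] $P$ is $\mu'$-c.c. and $|P|\le(\mu')^{+g(\alpha')}$.
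\item[(S3)] In any extension by $P$, let $\seq{\lambda_\eta\mid\eta\ge\alpha}$ enumerate the cardinals $\ge\mu$ increasingly. Then $\lambda_{\alpha+g(\alpha)}=(\mu^{+g(\alpha)})^V$, $\lambda_{\alpha'}=\mu'$, and $2^{\lambda_\eta}=\lambda_{\eta+g(\eta)}$ for $\alpha\le\eta<\alpha'$.
\end{enumerate}
\end{definition}

The first clause of (S3) protects the cardinals which an earlier segment may have used as values of the power function.

\begin{lemma}\label{concat}
If $P$ is a segment from $(\alpha,\mu)$ to $(\alpha',\mu')$ and $P'$ is a segment from $(\alpha',\mu')$ to $(\alpha'',\mu'')$, then $P\times P'$ is a segment from $(\alpha,\mu)$ to $(\alpha'',\mu'')$.
\end{lemma}

\begin{proof}
Lemma \ref{reduction} gives (S1) and the chain condition. In $V^{P'}$ the cardinals $(\mu')^{+g(\alpha')}$ and $(\mu'')^{+g(\alpha'')}$ of $V$ have indices $\alpha'+g(\alpha')\le\alpha''+g(\alpha'')$. This gives the bound on the size.

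In $V^{P'}$ the forcing $P$ is $\mu'$-c.c. and has size $\le2^{\mu'}$. So from $\mu'$ on, the cardinals and the power function of $V^{P\times P'}$ are those of $V^{P'}$. The bounded subsets of $\mu'$ are those of $V^P$. Thus the enumerations of cardinals in $V^P$ and $V^{P\times P'}$ agree up to and including the index $\alpha'+g(\alpha')$. Since $\eta+g(\eta)\le\alpha'+g(\alpha')$ for $\eta<\alpha'$, (S3) follows.
\end{proof}

Let $k<\omega$, and let $\mu$ and $\lambda\ge\mu^{+k}$ be regular. Put $\rho_i=\mu^{+i}$ for $i\le k$, $\rho_{k+i}=\lambda^{+i}$ for $i\ge1$, and
\[B(\alpha,\mu,k,\lambda)=\Col(\rho_k,\lambda)\times\prod_{i\le k}\Add(\rho_i,\rho_{i+g(\alpha+i)}).\]
The collapse is omitted if $\lambda=\rho_k$.

\begin{claim}\label{elementary}
If $\lambda=\mu^{+k}$ or $k\ge g(\alpha)$, then $B(\alpha,\mu,k,\lambda)$ is a segment from $(\alpha,\mu)$ to $(\alpha+k+1,\lambda^+)$.
\end{claim}

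\begin{proof}
The collapse has size $\lambda$, preserves GCH and does not change the Cohen factors. These then form a finite Easton product over a model of GCH. The assumption ensures that no cardinal $\le\mu^{+g(\alpha)}$ is collapsed.
\end{proof}

\section{$P(y,z)$-Forcing}\label{forcing}

For an $n$-sequence $u$ let $\ell(u)=\omega^{\min(o(u),\kappa_u)}$, in ordinal exponentiation. Note that $\ell(u)\le\kappa_u$, and that $\ell(v)<\ell(u)$ implies $\ell(v)+\ell(u)=\ell(u)$.

\begin{definition}\label{scheme}
A \emph{scheme} consists of $g$, $n$ and the following data.
\begin{enumerate}
\item An $n$-sequence $u^*$ on a cardinal $\kappa^*$, with $o(u^*)>0$, and a regular $\mu<\kappa^*$. We put $\gamma^*=\ell(u^*)$.
\item Non-limit ordinals $\alpha_\gamma<\beta_\gamma$ for $\gamma<\gamma^*$, and a continuous increasing sequence $\seq{\iota_\gamma\mid0<\gamma\le\gamma^*}$, such that $\iota_{\gamma+1}=\beta_\gamma+g(\beta_\gamma)$, and $\alpha_\gamma=\iota_\gamma+n+1$ if $\gamma>0$. We require $g(\iota_\gamma)=n$ for limit $\gamma<\gamma^*$, and $g(\iota_{\gamma^*})\le n$.
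\item For $\gamma<\gamma^*$ and regular $\rho<\kappa^*$, a segment $Q(\gamma,\rho)\in V_{\kappa^*}$ from $(\alpha_\gamma,\rho)$ to $(\beta_\gamma,\epsilon(\gamma,\rho))$, where $\epsilon(\gamma,\rho)<\kappa^*$.
\end{enumerate}
\end{definition}

Fix a scheme. In an ultrapower all notions refer to the image of the scheme. An inaccessible $\lambda\in(\mu,\kappa^*]$ is \emph{closed} if $Q(\gamma,\rho),\epsilon(\gamma,\rho)\in V_\lambda$ for all $\gamma<\min(\gamma^*,\lambda)$ and regular $\rho<\lambda$.

\begin{definition}
There are three kinds of \emph{points}.
\begin{enumerate}
\item The origin $\org$, with $\gamma_\org=0$, $\kappa_\org=\mu_\org=\mu$ and $\alpha_\org=\alpha_0$.
\item The ordinary points $(u,\gamma)$. Here $u$ is an $n$-sequence on a closed cardinal below $\kappa^*$, $0<\gamma<\gamma^*$, $\gamma\le\kappa_u$, and $\gamma$ is a limit iff $o(u)>0$.
\item The top point $z^*=(u^*,\gamma^*)$.
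\end{enumerate}
For $x=(u,\gamma)$ we write $u_x,\gamma_x,\kappa_x,o(x),\iota_x$ for $u,\gamma,\kappa_u,o(u),\iota_\gamma$. Let $m_x=n$ if $x$ is ordinary, and $m_{z^*}=g(\iota_{\gamma^*})$. Put $\mu_x=\kappa_x^{+n+1}$ and $\alpha_x=\iota_x+m_x+1$.

A point $z$ \emph{follows} $y$ if $\kappa_y<\kappa_z$ and $\gamma_z=\gamma_y+\ell(u_z)$. We let $I(y,z)$ consist of $y$ and all points $x$ with $\kappa_y<\kappa_x<\kappa_z$.
\end{definition}

The label $\gamma_x$ is the position of $x$ in the generic sequence, and $\kappa_x^+$ will be the cardinal with index $\iota_x+1$.

We first define the forcing $K_x$ which acts just above a point $x\neq\org$. Write $\kappa,m,\iota$ for $\kappa_x,m_x,\iota_x$. Let $\rho_i=\kappa^{+i}$ for $i\le m$ and $\rho_{m+i}=\kappa^{+n+i}$ for $i\ge1$. Put
\[K_x=\prod_{i=1}^n\Add(\kappa^{+i},\sigma_i),\qquad
\sigma_i=\begin{cases}\max(\chi_{u_x},\rho_{i+g(\iota+i)})&i\le m,\\ \chi_{u_x}&i>m.\end{cases}\]
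If $m<n$, which can happen only at $z^*$, we add the factor $\Col(\kappa^{+m},\kappa^{+n})$. This coordinate is ignored when a condition is compared with members of $\CC_\kappa$, and is kept when a union is formed. For ordinary $x$ and $c\in\CC_\kappa$, let $c\res x\in K_x$ be the restriction of $c$ to the $\sigma_i$.

\begin{claim}\label{K}
$K_x$ is $\kappa^+$-closed, $\mu_x$-c.c., and of size $\le\mu_x^{+g(\alpha_x)}$. It forces that $\rho_1,\rho_2,\dots$ are the first cardinals above $\kappa$, and that $2^{\rho_i}=\rho_{i+g(\iota+i)}$ for $1\le i\le m$.
\end{claim}

\begin{proof}
If $o(x)=0$, then $K_x=B(\iota+1,\kappa^+,n-1,\kappa^{+n})$. Otherwise $g(\iota)=m$, so $\rho_{i+g(\iota+i)}\ge\rho_m$. If $m<n$, force first with the collapse and the factors with $i>m$. This is $\rho_m$-closed and of size $\kappa^{+n}$, and GCH holds after it. Now $|\chi_{u_x}|=\rho_m$, so the remaining factors form an Easton product with index sets of the required sizes.
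\end{proof}

Next we define the forcing which acts between two points. For $\kappa_y<\kappa_z$ and $\gamma=\gamma_y$ let
\[R(y,z)=Q(\gamma,\mu_y)\times B(\beta_\gamma,\epsilon(\gamma,\mu_y),g(\beta_\gamma),\kappa_z),\]
computed in $V$ if $o(z)=0$, and in the ultrapower $M_0$ of $u_z$ if $o(z)>0$. In the first case it is a segment from $(\alpha_y,\mu_y)$ to $(\iota_{\gamma+1}+1,\kappa_z^+)$. In the second case, by elementarity, $M_0$ satisfies that it is $\kappa_z^+$-c.c. and has property (S1) for $\mu_y$.

Each Cohen factor of $B$ here either does not depend on $z$, or has index set $\Lambda^l_{u_z}$ for some $l\ge1$. We call the latter factors \emph{long}. Let $r\in R(y,z)$, and let $\nu$ be a step at $u_z$ with $\kappa_\nu>\kappa_y$ closed. We obtain $\nu(r)$ from $r$ by replacing each long coordinate $s$ with $s\circ\pi_\nu^{-1}$. It is defined provided that $\dom s\subseteq\dom\pi_\nu$ for these $s$, and that the collapse coordinate in $B$ has range in $\kappa_\nu$. Then $\nu(r)\in R(y,x)$ for any point $x$ with $u_x=v_\nu$.

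\begin{definition}
Let $z$ follow $y$, and $\kappa=\kappa_z$. If $o(z)=0$, a \emph{block at $z$ over $y$} is a triple $(z,r,c)$ with $r\in R(y,z)$ and $c\in K_z$. If $o(z)>0$, it is a tuple $(z,f,F,c,A)$ where
\begin{enumerate}
\item $f$ is a partial function from $[\kappa,\kappa^{+n})$ to ${}^{<\omega}\kappa$ of size $\le\kappa$;
\item $F\in\prod_{x\in I(y,z)}R(x,z)$;
\item $c\in K_z$, and $A$ is a $c$-large set of steps at $u_z$.
\end{enumerate}
A \emph{support} of this block is a support of $A$ which includes $\dom f$ and the domains of all long coordinates in $F$.

Blocks at $z$ over $y$ are ordered by $\le^*$ coordinatewise: $f$ and $c$ are extended, $A$ is shrunk, and $r$ and each $F(x)$ are directly extended. The order $\le^\circ$ is the same, except that $r$ may be extended arbitrarily.
\end{definition}

\begin{definition}
Let $b=(z,f,F,c,A)$ be a block over $y$. Let $\nu=(v,\pi,c')\in A$, where $\kappa_v>\kappa_y$ is closed and $\ell(v)<\ell(u_z)$. Then $x=(v,\gamma_y+\ell(v))$ is a point which follows $y$ and is followed by $z$. Put
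\begin{align*}
b_{\downarrow\nu}&=\begin{cases}(x,\ \nu(F(y)),\ c'\res x)&o(v)=0,\\
(x,\ f\circ\pi^{-1},\ \seq{\nu(F(x'))\mid x'\in I(y,x)},\ c'\res x,\ A^\nu)&o(v)>0,\end{cases}\\
b_{\uparrow\nu}&=(z,\ f_\nu,\ F\res I(x,z),\ c,\ \{\nu'\in A\mid\kappa_{\nu'}>\kappa_v\}).
\end{align*}
Here $\dom f_\nu=\dom f$ and
\[f_\nu(\alpha)=\begin{cases}f(\alpha)&\alpha\notin\dom\pi,\\ f(\alpha)\cat\seq{\pi(\alpha)}&\alpha\in\dom\pi,\ o(v)=0,\\ \seq{\pi(\alpha)}&\alpha\in\dom\pi,\ o(v)>0.\end{cases}\]
Such a step is \emph{addable} to $b$ if $b_{\downarrow\nu}$ is defined and is a block over $y$. We then write $b_{\seq\nu}=b_{\downarrow\nu}\cat b_{\uparrow\nu}$.

A finite sequence $\vec\nu$ is addable if each term is addable to the upper block left by the previous terms. The resulting sequence of blocks is $b_{\seq{\vec\nu}}$, and its last block is $b_{\uparrow\vec\nu}$.
\end{definition}

\begin{definition}
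A condition in $P(y,z)$ is a sequence $b_1\cat\dotsb\cat b_k$ where, for some points $y=x_0,x_1,\dots,x_k=z$, each $b_i$ is a block at $x_i$ over $x_{i-1}$. The orders $\le^*$ and $\le^\circ$ are defined blockwise. The order $\le$ is generated by $\le^\circ$ and by the replacement of a block $b$ with $b_{\seq\nu}$, for $\nu$ addable to $b$. The forcing $P(y,y)$ is trivial.
\end{definition}

We consider only pairs $y,z$ for which $P(y,z)$ is nonempty.

\section{Basic properties of $P(y,z)$}\label{basic}

From now on $\kappa=\kappa_z$, $u=u_z$, and $j_\xi,M_\xi$ refer to $u$. The conditions which mention a point $x$ form an open set, and concatenation identifies it with $P(y,x)\times P(x,z)$. Let $c^p\in K_z$ be the $c$-part of the last block of $p$, and let $p^-$ be $p$ with this part deleted.

\begin{claim}\label{cc}
$P(y,z)$ is $\mu_z$-c.c. and has size $\le\mu_z^{+g(\alpha_z)}$. Its order $\le^*$ is $\mu_y$-closed. If $o(z)>0$, there are at most $\kappa^{+n}$ objects $p^-$.
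\end{claim}

\begin{proof}
All blocks but the last lie in $V_\kappa$. If $o(z)=0$, the last block ranges over a segment $R(x,z)\times K_z$, which gives the first two assertions. If $o(z)>0$, there are $\kappa^{+n}$ choices for each of $f,F,A$. Conditions with the same $p^-$ and compatible $c^p$ are compatible, so Claim \ref{K} applies. Closure holds coordinatewise, by Lemma \ref{large}(1).
\end{proof}

\begin{lemma}\label{normal}
Let $b$ be a block at a point of positive order.
\begin{enumerate}
\item If $b'\le^*b$ and $\nu$ is addable to $b'$, then $\nu$ is addable to $b$ and $b'_{\seq\nu}\le^*b_{\seq\nu}$.
\item If $\nu$ is addable to $b$ and $\nu'$ is addable to $b_{\downarrow\nu}$, then $\seq{\nu'\circ\nu,\nu}$ is addable to $b$ and $b_{\seq{\nu'\circ\nu,\nu}}=(b_{\downarrow\nu})_{\seq{\nu'}}\cat b_{\uparrow\nu}$.
\item $q\le b$ iff $q\le^\circ b_{\seq{\vec\nu}}$ for some addable $\vec\nu$, possibly empty.
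\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the definitions.

(2) The labels agree since $\ell(v_{\nu'})<\ell(v_\nu)$. The lowest blocks agree since $(A^\nu)^{\nu'}=A^{\nu'\circ\nu}$ and $\nu'(\nu(r))=(\nu'\circ\nu)(r)$, and likewise for $f$. The middle blocks agree since $(f\circ\pi_\nu^{-1})_{\nu'}=f_{\nu'\circ\nu}\circ\pi_\nu^{-1}$, and since restricting $F$ and $A$ above $\kappa_{\nu'}$ commutes with transferring them along $\nu$. Finally $o(v_\nu)>0$, so $\nu$ overwrites every value of $f$ changed by $\nu'\circ\nu$. Thus the upper blocks agree.

(3) By (1) all $\le^\circ$-moves can be postponed to the end. Moves at different blocks commute. By (2), a step $\nu'$ added to the block created by $\nu_i$ can be replaced with $\nu'\circ\nu_i$, added just before $\nu_i$. Now use induction on the number of steps.
\end{proof}

\begin{lemma}\label{generic}
Let $b=(z,f,F,c,A)$ be a block over $x$ with support $d$, and let $\xi<o(z)$. Let $c_0$ witness that $A$ is $(\xi,c)$-large, and let $c_0\cup c\res\chi_{u\res\xi}\subseteq c_1\in\CC^\xi$. Then $\mc_\xi(d,c_1)$ is addable to $j_\xi(b)$. The new point is $x_\xi=(u\res\xi,\gamma_x+\ell(u\res\xi))$, and the lower block is
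\[(x_0,F(x),c_1\res x_0)\ \text{ if }\xi=0,\qquad (x_\xi,f,F,c_1\res x_\xi,A)\ \text{ if }\xi>0.\]
Hence the steps addable to $b$ form a $c$-large set.
\end{lemma}

\begin{proof}
Since $j_\xi$ fixes $V_\kappa$, the cardinal $\kappa$ is closed in $M_\xi$, and the points below $\kappa$ are unchanged. We have $\ell(u\res\xi)<j_\xi(\ell(u))$: if $o(u)<\kappa$ this says $\omega^\xi<\omega^{o(u)}$, and otherwise the right side is $j_\xi(\kappa)$. Transfer along $(j_\xi\res d)^{-1}$ turns $j_\xi(f)$ into $f$, and each $j_\xi(F(x'))$ into $F(x')$. Lemma \ref{large}(2) identifies the set of the lower block and shows that it is large.
\end{proof}

The upper block in this lemma does not depend on $d$ or $c_1$. We denote it by $b^\xi$. The next lemma pulls information back from $M_\xi$. The division of the large set into three parts follows \cite[Lemma 6.2]{Mer07}.

\begin{lemma}\label{integration}
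Let $t\cat b\in P(y,z)$, where $b=(z,f,F,c,A)$ is over $x$. Let $\xi<o(z)$ and $\beta<\kappa$. In $M_\xi$ let $e$ be a block at $x_\xi$ over $x$, namely
\begin{align*}
e&=(x_0,r^e,c^e),\quad r^e\le^*F(x),&&\text{if }\xi=0,\\
e&=(x_\xi,f^e,F^e,c^e,A^e),\quad f^e\supseteq f,\ F^e\le^*F,&&\text{if }\xi>0.
\end{align*}
Suppose that $c^e$ is compatible with $c$ and $t\cat e\cat b^\xi\Vdash j_\xi(\dot\tau)=\beta$. Then $t\cat b^*\Vdash\dot\tau=\beta$ for some $b^*\le^*b$.
\end{lemma}

\begin{proof}
The domains in $c^e$ lie below $\chi_u$, so $c'=c\cup c^e\in K_z$. Form $b'\le^*b$ by replacing $c$ with $c'$, and either $F(x)$ with $r^e$ or $f,F$ with $f^e,F^e$. Let $d$ support $b'$ and, if $\xi>0$, also $A^e$. We may assume that there is a bijection $h\colon\kappa\to d$. For $\nu$ addable to $b'$, let $b'[\nu]$ be $b'_{\seq\nu}$, with the set of the lower block replaced by $(A^e)^\nu$ if $\xi>0$ and $o(v_\nu)>0$. We define three sets supported by $d$.
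\begin{itemize}
\item $X$ consists of the $\nu$ addable to $b'$ such that $\ell(v_\nu)=\min(\ell(u\res\xi),\kappa_\nu)$ and $t\cat b'[\nu]$ is a condition forcing $\dot\tau=\beta$.
\item $Y$ consists of the $\nu\in A^e$ such that $\ell(v_\nu)<\ell(u\res\xi)$, and either $o(v_\nu)=0$ or $(A^e)^\nu$ is $c_\nu$-large. If $\xi=0$, then $Y=\emptyset$.
\item $Z$ consists of the $\nu$ such that $X^\nu$ is $(\zeta,c_\nu)$-large for some $\zeta<o(v_\nu)$.
\end{itemize}
If $c_1\supseteq c^e$ is as in Lemma \ref{generic} for $b'$, then $j_\xi(b')[\mc_\xi(d,c_1)]\le^*e\cat b^\xi$. So $X$ is $(\xi,c')$-large. By Lemmas \ref{guide}(1) and \ref{large}(2), $Y$ is $(\zeta,c')$-large for $\zeta<\xi$, and $Z$ is $(\zeta,c')$-large for $\xi<\zeta<o(u)$. Hence
\[A^*=\{\nu\in A\cap(X\cup Y\cup Z)\mid d\cap\dom\pi_\nu=h''\kappa_\nu\}\]
is $c'$-large. Let $b^*$ be $b'$ with the set $A^*$. We show that each $q\le t\cat b^*$ is compatible with $t\cat b'[\nu]$ for some $\nu\in X$. Write $q\le^\circ t'\cat b^*_{\seq{\vec\nu}}$ with $t'\le t$.

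We first arrange that, for some $k$, $\nu_k\in X$ and $\nu_i\in Y$ for all $i<k$. If all terms are in $Y$, add a member of $X$ to the last block of $q$. Otherwise let $\nu_k$ be the first term outside $Y$. If it is not in $X$, it is in $Z$. By Lemma \ref{generic} some $\nu'\in X^{\nu_k}$ is then addable to the block of $q$ created by $\nu_k$. Adding it inserts $\nu'\circ\nu_k\in X$ just before $\nu_k$, by Lemma \ref{normal}.

Now let $\nu=\nu_k$. For $i<k$ we have $\ell(v_{\nu_i})<\ell(v_\nu)$ and $d\cap\dom\pi_{\nu_i}\subseteq\dom\pi_\nu$. So $\nu_i'=(v_{\nu_i},\ \pi_{\nu_i}\circ(\pi_\nu\res d)^{-1},\ c_{\nu_i})$ is a step at $v_\nu$, and $\nu'_i\circ\nu$ agrees with $\nu_i$ on $d$. Add $\nu'_0,\dots,\nu'_{k-1}$ to the lower block of $b'[\nu]$, and the terms after $\nu_k$ to its upper block. By the computation in Lemma \ref{normal}(2), this reproduces all components of $b^*_{\seq{\vec\nu}}$ other than the sets of steps. The remaining requirements for adding $\nu_i'$ are membership in $(A^e)^\nu$ and largeness of the new lower set, and they hold since $\nu_i\in Y$.

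We have found an extension of $t'\cat b'[\nu]$ which differs from $t'\cat b^*_{\seq{\vec\nu}}$ only in its large sets. Intersecting these with the corresponding sets of $q$ gives a common extension.
\end{proof}

\section{Homogeneity in dense open subsets}\label{homogeneity}

\begin{lemma}\label{fusion}
Let $b$ be a block at $z$ over $y$, where $o(z)>0$. For each point $x$ with $\kappa_y<\kappa_x$ which $z$ follows, let $\mathcal D_x$ be a $\le^*$-dense open set of blocks at $z$ over $x$. There is $b^*\le^*b$ such that $b^*_{\uparrow\vec\nu}\in\mathcal D_x$ for every nonempty addable $\vec\nu$, where $x$ is the last point added. Moreover, there are only $\kappa$ blocks $b^*_{\uparrow\vec\nu}$.
\end{lemma}

\begin{proof}
Let $b=(z,f,F,c,A)$, and assume $f\ne\emptyset$. We directly extend the triple $(f,F,c)$ in $\kappa$ stages. Let $f_i$ be the value of its first component at the start of stage $i$, and fix a surjection $h_i\colon\kappa\to\dom f_i$. Put $d_\lambda=\bigcup_{i<\lambda}h_i''\lambda$.

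At stage $\lambda$ we list the pairs $(x,s)$ of the following form. The point $x$ is as in the statement, with $\kappa_x=\lambda$. The function $s$ has domain $d_\lambda$, and each $s(\alpha)$ is a finite sequence from $\lambda^{+n}$, possibly preceded by $f_\lambda(\alpha)$. There are at most $\lambda^{+n+1}$ such $x$ and $\lambda^{+n}$ such $s$.

We treat these pairs in turn. Given the current triple $(f',F',c')$, form the block over $x$ which consists of $f'$ overwritten by $s$, of $F'\res I(x,z)$, of $c'$, and of the set of all steps. Extend it directly to $(z,f'',F'',c'',A_{x,s})\in\mathcal D_x$. The next triple consists of $f''$ with the values of $f'$ restored on $d_\lambda$, of $F'$ overwritten by $F''$, and of $c''$.

At limits take unions in the first and third components. In the second take coordinatewise lower bounds, keeping the value of any coordinate which has stabilized. The coordinate $F(x)$ is changed only for pairs $(x',s)$ with $x'=x$ or $\kappa_{x'}<\kappa_x$. There are at most $\kappa_x^{+n}$ of these, and $\le^*$ is $\kappa_x^{+n+1}$-closed on $R(x,z)$. So the bounds exist.

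Let $(f^*,F^*,c^*)$ be the final triple. Let $A^*$ consist of the $\nu\in A$ such that
\[\dom\pi_\nu\cap\dom f^*=d_{\kappa_\nu},\qquad \nu\in A_{x,s}\ \text{ whenever }\kappa_x<\kappa_\nu.\]
The $\kappa$-th term of $j_\xi(\seq{d_\lambda\mid\lambda<\kappa})$ is $j_\xi''\dom f^*$. With Lemma \ref{large}(1) this shows that $A^*$ is $c^*$-large. Put $b^*=(z,f^*,F^*,c^*,A^*)$.

Let $\vec\nu$ be addable to $b^*$, with last point $x$. The $f$-part of $b^*_{\uparrow\vec\nu}$ is $f^*$ overwritten by some $s$ listed at stage $\kappa_x$. So this block is determined by $(x,s)$, and it directly extends the member of $\mathcal D_x$ chosen for that pair.
\end{proof}

\section{Prikry's condition}\label{prikry}

\begin{theorem}\label{Prikry}
$P(y,z)$ is $\mu_y^{+\omega}$-Prikry.
\end{theorem}

\begin{proof}
We argue by induction on $\kappa=\kappa_z$, for all $y$ at once. It suffices to treat conditions with one block. Indeed, for $t\cat b\in P(y,x)\times P(x,z)$, that case together with Claim \ref{cc} and Lemma \ref{reduction}(2) reduces a name to a $P(y,x)$-name, and the induction hypothesis applies. If $o(z)=0$, the forcing below one block is a cone in the segment $R(y,z)\times K_z$.

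So let $o(z)>0$, and let $\dot\tau$ name an ordinal below $\theta=\mu_y^{+\omega}$. Let $x\in I(y,z)$. Call a block $b$ at $z$ over $x$ \emph{reducing} if it reduces $\dot\tau$ in $P(y,x)\times P(x,z)$. Call it \emph{strongly reducing} if in addition, for all $t\in P(y,x)$ and addable $\nu$,
\[\text{if $t\cat q$ decides $\dot\tau$ for some $q\le^\circ b_{\seq\nu}$, then $t\cat b$ decides $\dot\tau$.}\]
Both properties are $\le^*$-open. We show that the second is $\le^*$-dense. By Lemmas \ref{reduction}(1) and \ref{fusion} we may start from a block $b=(z,f,F,c,A)$ over $x$ such that $b$ and all $b_{\uparrow\nu}$ are reducing.

\smallskip
\emph{Step 1.} Work in $M_0$ with the forcing $P(y,x)\times R(x,z)\times K_{x_0}$. Let $\dot\sigma$ name $\beta$ if some $(t,r,\bar c)$ in the generic satisfies
\[t\cat(x_0,r,\bar c)\cat b^0\Vdash j_0(\dot\tau)=\beta,\]
and let it name $\theta$ if there is no such triple. For $\beta<\theta$ the displayed relation is equivalent to $(t,r,\bar c)\Vdash\dot\sigma=\beta$.

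The product of the first two factors is $\kappa^+$-c.c., and $K_{x_0}$ is $\kappa^+$-closed. By Lemma \ref{reduction}, densely many $c_1\in K_{x_0}$ force $\dot\sigma$ to be equal to a name for that product. By Lemma \ref{guide}(2), one such $c_1$ is compatible with $c$. A second use of Lemma \ref{reduction} gives $r_1\le^*F(x)$ such that $(r_1,c_1)$ forces $\dot\sigma$ to be equal to a $P(y,x)$-name. Consequently, for $r\le r_1$ and $\bar c\supseteq c_1$,
\[\tag{$*$}\text{if $t\cat(x_0,r,\bar c)\cat b^0$ decides $j_0(\dot\tau)$, then so does $t\cat(x_0,r_1,c_1)\cat b^0$.}\]
Let $b'$ be $b$ with $r_1$ in place of $F(x)$ and $c'=c\cup c_1$ in place of $c$.

\smallskip
\emph{Step 2.} Fix $t\in P(y,x)$ such that $t\cat b$ does not decide $\dot\tau$. As $b$ is reducing, no $t\cat b^*$ with $b^*\le^*b$ decides $\dot\tau$. Let $A_t$ consist of the $\nu$ addable to $b'$ such that $t\cat e\cat b_{\uparrow\nu}$ decides $\dot\tau$ for no $e\le^\circ b'_{\downarrow\nu}$. Any support $d$ of $b'$ supports $A_t$. We claim that $A_t$ is $(\xi,c')$-large for every $\xi<o(z)$.

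Let $\xi=0$. By Lemma \ref{integration}, $t\cat(x_0,r_1,c_1)\cat b^0$ does not decide $j_0(\dot\tau)$. By $(*)$ and Lemma \ref{generic}, $\mc_0(d,c_2)\in j_0(A_t)$ whenever $c_2\supseteq c_1$ and this step is addable to $j_0(b')$.

Let $\xi>0$. In $M_\xi$ let $W$ be the set of all $c^e$, where $e=(x_\xi,f^e,F^e,c^e,A^e)$ is a block over $x$ such that $f^e\supseteq f$, $F^e\le^*F$, and $t\cat e\cat b^\xi$ decides $j_\xi(\dot\tau)$. By Lemma \ref{integration}, no member of $W$ is compatible with $c$. By Lemma \ref{guide}(2), the same holds for some $c_0\subseteq c$ in $\CC^\xi$. Suppose that $c_2\supseteq c_0$ and that $\mc_\xi(d,c_2)$ is addable to $j_\xi(b')$. If $e$ is a $\le^\circ$-extension of the lower block, then $c^e\supseteq c_2\res x_\xi$. So $c^e$ is compatible with $c_0$, and $c^e\notin W$. Thus $\mc_\xi(d,c_2)\in j_\xi(A_t)$. Since the addable steps form a large set, the claim follows.

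\smallskip
\emph{Step 3.} There are fewer than $\kappa$ conditions $t$. Let $b''$ be $b'$ with its set intersected with all the $A_t$. Suppose that $e\cat\bar b\le^\circ b''_{\seq\nu}$ and that $t\cat e\cat\bar b$ decides $\dot\tau$. Since $\bar b\le^*b_{\uparrow\nu}$ and the latter is reducing, $t\cat e\cat b_{\uparrow\nu}$ decides $\dot\tau$. If $t\cat b$ did not decide $\dot\tau$, this would contradict $\nu\in A_t$. So $b''$ is strongly reducing.

\smallskip
Now take any block at $z$ over $y$. By Lemma \ref{fusion} it has a direct extension $b^*$ such that $b^*$ and all $b^*_{\uparrow\vec\nu}$ are strongly reducing. Choose $q\le^\circ b^*_{\seq{\nu_1,\dots,\nu_k}}$ deciding $\dot\tau$, with $k$ minimal. If $k>0$, let $t$ be $q$ without its last two blocks. Then $t\cat b^*_{\uparrow\seq{\nu_1,\dots,\nu_{k-1}}}$ decides $\dot\tau$, contrary to minimality. So $k=0$ and $q\le^*b^*$.
\end{proof}

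\section{Properness}\label{properness}

The following covering property takes the place of the properness theorem of \cite[\S9]{Mer07}.

\begin{lemma}\label{cover}
Let $o(z)>0$ and $s\cat b\in P(y,z)$, and let $\dot\tau_i$ $(i<\kappa)$ be names for ordinals. There is $b^*\le^*b$ such that, for each $i$, the set $W_i$ of conditions $t\cat b^*_{\uparrow\vec\nu}\le s\cat b^*$ which decide $\dot\tau_i$ has size $\le\kappa$ and is predense below $s\cat b^*$.
\end{lemma}

\begin{proof}
Let $\mathcal D_x$ consist of the blocks over $x$ which reduce $\dot\tau_i$ for all $i<\kappa_x$. It is $\le^*$-dense open by Lemma \ref{reduction}(1) and closure. Let $b^*$ be given by Lemma \ref{fusion}, so $|W_i|\le\kappa$. Any extension of $s\cat b^*$ can be extended to some $t\cat b'$ which decides $\dot\tau_i$, where $b'$ is over a new point $x$ with $\kappa_x>i$. Then $b'\le^*b^*_{\uparrow\vec\nu}\in\mathcal D_x$ for some $\vec\nu$, and $t\cat b^*_{\uparrow\vec\nu}\in W_i$.
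\end{proof}

\section{Cardinals in $V^{P(y,z)}$}\label{cardinals}

Let $o(z)>0$ and let $G$ be $P(y,z)$-generic. The map $p\mapsto c^p$ is a projection, so $G$ induces a $K_z$-generic $H$, and $G$ is generic over $V[H]$ for $\{p\mid c^p\in H\}$. Adding a step does not involve $c^p$. Hence two members of this quotient with the same $p^-$ are either both in $G$ or both outside it. Let $G^-=\{p^-\mid p\in G\}$. In the next two claims $\kappa^{+n}$ is computed in $V$.

\begin{claim}\label{above}
$V[G]$ and $V[H]$ have the same cardinals above $\kappa$, and the same value of $2^\rho$ for each such cardinal $\rho$.
\end{claim}

\begin{proof}
Lemma \ref{cover} shows that $\kappa^+$ is preserved. Work in $V[H]$, which has no new $\kappa$-sequences and so satisfies $2^\kappa=\kappa^+$. We check that the quotient is $\kappa^{++}$-c.c. Given $\kappa^{++}$ conditions, we may assume that they differ only in the last block. Regard the pair $(f,F)$ of this block as a partial function of size $\le\kappa$ with values in $V_\kappa$. It has one entry for each $f(\alpha)$, one for the part of each $F(x)$ which is not long, and one for each bit of a long coordinate. By the $\Delta$-system lemma two of these functions are compatible. Take their union, a common extension in $H$ of the two $c$-parts, and the intersection of the two large sets. This is a common extension.

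So the cardinals are the same. Counting nice names over the objects $p^-$ bounds $(2^\rho)^{V[G]}$ by the value of $|\kappa^{+n}|^\rho$ in $V[H]$. This value is $(2^\rho)^{V[H]}$, because $|\kappa^{+n}|\le2^{\kappa^+}$ in $V[H]$ by Claim \ref{K}.
\end{proof}

\begin{claim}\label{power}
In $V[G]$, $2^\kappa=|\kappa^{+n}|$.
\end{claim}

\begin{proof}
Let $X\subseteq\kappa$ in $V[G]$, and apply Lemma \ref{cover} to its bits. All members of the sets $W_i$ have the same last $c$-part as $b^*$. So there is in $V$ a sequence $\seq{U_i\mid i<\kappa}$ of sets, each of at most $\kappa$ objects $p^-$, with $X=\{i\mid U_i\cap G^-\ne\emptyset\}$. There are $\kappa^{+n}$ such sequences.

For the other inequality let $\bar f^p$ be the union of the $f$-parts of $p$, whose domains are disjoint. Let $\prec_p$ be the transitive closure of the relation ``$\beta$ is a term of $\bar f^p(\alpha)$''. It is contained in $<$, and it grows when $p$ is extended. For $\kappa\le\alpha<\kappa^{+n}$ put
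\[T_\alpha=\{\beta\mid\exists p\in G\ \ \beta\prec_p\alpha\}\subseteq\kappa.\]
Let $\alpha\ne\alpha'$. By density $G$ contains some $t\cat b$, with $b=(z,f,F,c,A)$, for which there is $\delta<\kappa$ as follows: $f(\alpha)$ and $f(\alpha')$ are defined and have terms below $\delta$, and every $\nu\in A$ has $\kappa_\nu>\delta$ and $\alpha,\alpha'\in\dom\pi_\nu$. If $q\le^\circ t'\cat b_{\seq{\vec\nu}}$, then the ordinals $\beta\ge\delta$ with $\beta\prec_q\alpha$ are exactly the $\pi_{\nu_i}(\alpha)$, and likewise for $\alpha'$. Each $\pi_{\nu_i}$ is injective and sends $\alpha,\alpha'$ into $[\kappa_{\nu_i},\kappa_{\nu_i}^{+n})$. So $T_\alpha\setminus\delta$ and $T_{\alpha'}\setminus\delta$ are disjoint, and by density they are nonempty.
\end{proof}

\begin{theorem}\label{segment}
For $y\neq z$, $P(y,z)$ is a segment from $(\alpha_y,\mu_y)$ to $(\alpha_z,\mu_z)$. If $o(z)>0$, then $\kappa_z$ is the cardinal with index $\iota_z$ in the extension.
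\end{theorem}

\begin{proof}
Claim \ref{cc} and Theorem \ref{Prikry} give (S1) and (S2). We prove (S3) by induction on $\kappa=\kappa_z$. If $o(z)=0$, any generic is generic for some $P(y,x)\times R(x,z)\times K_z$, and Lemma \ref{concat} applies.

Let $o(z)>0$ and let $G$ be generic. For $\xi<\min(o(z),\kappa)$ the steps with $o(v_\nu)=\xi$ form a $(\xi,c)$-large set. So any finite number of them can be added to the last block, with $\kappa_\nu$ as large as we wish. Hence, as $x$ ranges over the points other than $z$ occurring in $G$, the $\kappa_x$ are cofinal in $\kappa$ and the $\gamma_x$ are cofinal in $\gamma_z$. By continuity the $\alpha_x$ are cofinal in $\iota_z$.

For each such $x$, Lemma \ref{reduction}(3) shows that $V[G]$ has the same bounded subsets of $\mu_x$ as the induced extension by $P(y,x)$. The latter is a segment by induction. So $\mu_x$ has index $\alpha_x$, and $\kappa$ has index $\iota_z$. For $\alpha_y\le\eta<\iota_z$ choose $x$ with $\eta+g(\eta)<\alpha_x$. The clauses of (S3) concerning $\eta$ are then inherited from $P(y,x)$. Finally $g(\iota_z)=m_z$, so Claims \ref{K}, \ref{above} and \ref{power} give the clauses concerning the indices from $\iota_z$ to $\alpha_z$.
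\end{proof}

To keep $\kappa^*$ regular we use a form of the repeat points of Radin \cite{Radin} and Mitchell \cite{Mitchell}.

\begin{definition}
An $n$-sequence $u^*$ on $\kappa$ \emph{repeats} if $u^*=u\res\xi$ for some $n$-sequence $u$ and some $\xi$ with $\kappa\le\xi<o(u)$, such that for all $c$, every set which is $c$-large for $u^*$ is $(\xi,c\res\chi_{u^*})$-large for $u$.
\end{definition}

\begin{claim}\label{repeat}
If $\kappa$ is $(\kappa+n+1)$-strong, then some $n$-sequence on $\kappa$ repeats.
\end{claim}

\begin{proof}
Let $u$ be the long sequence of Claim \ref{existence}. For each $\zeta<\kappa^{+n+1}$ there are at most $\kappa^{+n}$ pairs $(A,c)$ where $A$ has a support and $c=c\res\chi_{u\res\zeta}$. Choose $\xi<\kappa^{+n+1}$ of cofinality $\kappa^{+n}$ with the following closure property: for each $\zeta<\xi$ and each such pair, if $A$ fails to be $(\eta,c)$-large for some $\eta$, then it fails for some $\eta<\xi$. For any $c\in\CC_\kappa$, the condition $c\res\chi_{u\res\xi}$ has size $<\kappa^{+n}$, so it equals $c\res\chi_{u\res\zeta}$ for some $\zeta<\xi$. Hence $u\res\xi$ repeats.
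\end{proof}

\begin{theorem}\label{regular}
If $u^*$ repeats and $m_{z^*}=n$, then $P=P(\org,z^*)$ forces that $\kappa=\kappa^*$ is regular.
\end{theorem}

\begin{proof}
Let $u,\xi$ witness that $u^*$ repeats, and write $j,M,\chi$ for $j_\xi,M_\xi,\chi_{u^*}$. In $M$, $x=(u^*,\kappa)$ is an ordinary point. For $p\in P$ let $\bar p$ be $p$ with $c^p$ replaced by $c^p\res\chi$, and let $\bar P=\{\bar p\mid p\in P\}$. By Lemmas \ref{guide}(1) and \ref{large}(2), each of $P$ and $P(\org,x)^M$ is the product of $\bar P$ with Cohen forcing on coordinates $\ge\chi$.

Let $\dot h$ name a function from some $\delta<\kappa$ to $\kappa$. Extend any given condition to $p=s\cat b$ as in Lemma \ref{cover}, for the names $\dot h(i)$. All $w\in W_i$ have $c^w=c^p$. So $\{\bar w\mid w\in W_i\}$ is predense below $\bar p$ in $\bar P$, and hence in $P(\org,x)^M$.

Let $d$ support $b$, and put $\nu=\mc_\xi(d,c^p\res\chi)$. Since $u^*$ repeats, $\nu$ belongs to the set of $j(b)$. By the computation in Lemma \ref{generic} it is addable, and adding it to $j(p)$ gives $\bar p\cat b^+$ for some block $b^+$. Let $w\in W_i$. The last $f$-parts of $w$ and $p$ differ on a set of size $<\kappa$, and $\nu$ overwrites the $j$-image of that set. So adding $\nu$ to $j(w)$ gives $\bar w\cat b^+$, with the same $b^+$.

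Thus each $\bar w\cat b^+$ forces $j(\dot h)(i)<\kappa$. By predensity $\bar p\cat b^+$ forces $j(\dot h)$ to be bounded in $j(\kappa)$. By elementarity some extension of $p$ forces $\dot h$ to be bounded in $\kappa$.
\end{proof}

\section{Consistency theorem}\label{consistency}

\begin{theorem}\label{main}
Assume GCH. Let $g\colon\kappa\to\omega\setminus\{0\}$ satisfy (G1) and (G2), where $\kappa$ is inaccessible and is $(\kappa+n+1)$-strong for each value $n$ which $g$ takes at a limit ordinal. Then in a set generic extension $\kappa$ is inaccessible and $2^{\aleph_\alpha}=\aleph_{\alpha+g(\alpha)}$ for every $\alpha<\kappa$.
\end{theorem}

\begin{proof}
Since $\kappa$ is measurable, any two stationary subsets of $\kappa$ reflect at a common regular cardinal. By (G2) only one value of $g$ is taken stationarily often, so $g$ is constant on a club of $\kappa$. Extend $g$ to $\kappa+\omega$ by this constant.

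Call $\alpha<\kappa$ a \emph{cut} if it is finite, or if $\alpha=\delta+k$ with $\delta$ a limit and $g(\delta)<k<\omega$. Cuts are cofinal in every limit ordinal $\le\kappa$.

Let $\delta\le\kappa$ be a limit and $\alpha<\delta$ a cut. We construct the ordinals of Definition \ref{scheme}(2) with $\gamma^*=\cf\delta$, $\alpha_0=\alpha$ and $\iota_{\gamma^*}=\delta$. If $\cf\delta=\omega$, let $n=g(\delta)$ and $D=\delta$. Otherwise let $D\subseteq\delta$ be a club on which $g$ has a constant value $n\ge g(\delta)$. Given $\alpha_\gamma$, choose a cut $\beta_\gamma<\delta$ above the $\gamma$-th term of a fixed cofinal sequence, such that $(\alpha_\gamma,\beta_\gamma)$ meets $D$. The other ordinals are determined by the definition. For limit $\gamma<\gamma^*$ we get $\iota_\gamma\in D$, so $g(\iota_\gamma)=n$. Hence every $\alpha_\gamma$ is a cut below $\delta$.

We now prove the following by induction on $\alpha'$.
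\begin{quote}
For all cuts $\alpha<\alpha'$ and regular $\mu<\kappa$, there is a segment in $V_\kappa$ from $(\alpha,\mu)$ to $(\alpha',\mu')$ for some $\mu'<\kappa$.
\end{quote}
If $\alpha'<\alpha+\omega$, use Claim \ref{elementary}. Otherwise $\alpha'=\delta+k$, where $\delta>\alpha$ is a limit and $k>g(\delta)$. Take the ordinals just constructed. By induction choose $Q(\gamma,\rho)$ and $\epsilon(\gamma,\rho)$ for all $\gamma<\cf\delta$ and regular $\rho<\kappa$. By Claim \ref{existence} there is $\kappa^*<\kappa$, above $\mu$ and $\delta$, which carries an $n$-sequence of length $\kappa^*$ and is such that $V_{\kappa^*}$ is closed under these choices. Let $u^*$ be the initial segment of length $1$ if $\cf\delta=\omega$, and of length $\cf\delta$ otherwise. Then $\ell(u^*)=\cf\delta$, so we have a scheme. By Theorem \ref{segment}, $P(\org,z^*)$ is a segment from $(\alpha,\mu)$ to $(\delta+g(\delta)+1,\mu_{z^*})$. If necessary, extend it to $\alpha'$ by Claim \ref{elementary} and Lemma \ref{concat}. This completes the induction.

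Finally form a scheme with $\delta=\kappa^*=\kappa$, $\alpha=0$ and $\mu=\omega$, using the segments just obtained and a repeating $u^*$ from Claim \ref{repeat}. By Theorem \ref{segment}, $P(\org,z^*)$ forces $\kappa=\aleph_\kappa$ and $2^{\aleph_\eta}=\aleph_{\eta+g(\eta)}$ for all $\eta<\kappa$. In particular $\kappa$ is a strong limit, and by Theorem \ref{regular} it is regular.
\end{proof}

Merimovich \cite[\S12.2]{Mer07} used indiscernibles to see that an absolute pattern is constant on a club class. The same idea works below every ordinal of uncountable cofinality, and it leads to an exact characterization.

\begin{corollary}\label{constructible}
Assume GCH and let $\kappa$ be $(\kappa+\omega)$-strong. Let $a$ be a real, and let $g\colon\mathrm{On}\to\omega\setminus\{0\}$ be definable in $L[a]$ from $a$. The following are equivalent.
\begin{enumerate}
\item In some set generic extension $\kappa$ is inaccessible and $2^{\aleph_\alpha}=\aleph_{\alpha+g(\alpha)}$ for all $\alpha<\kappa$.
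\item (G1) holds, and for every $\delta<\kappa$ of uncountable cofinality the set $\{\alpha<\delta\mid g(\alpha)<g(\delta)\}$ is nonstationary.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $J$ be the class of Silver indiscernibles for $L[a]$; see \cite[Chapter 18]{Jech}. Let $\delta<\kappa$ have uncountable cofinality. Put $\rho=\cf^{L[a]}\delta$, and let $e_\delta\colon\rho\to\delta$ be the $L[a]$-least increasing continuous cofinal map.

Suppose $J\cap\rho\subseteq\eta<\rho$. By remarkability, each ordinal below $\rho$ is the value of a Skolem term at ordinals below $\eta$ and at the first few indiscernibles $\ge\rho$. For a fixed term these values form a set in $L[a]$ of size $<\rho$, so those below $\rho$ are bounded. Then $\cf\rho=\omega$, a contradiction. So $J\cap\rho$ is a club of $\rho$, and $\rho\in J$.

Write $\delta=t(\vec\imath,\rho,\vec\jmath)$ for a Skolem term $t$ and indiscernibles $\vec\imath<\rho<\vec\jmath$. Then $g(e_\delta(i))$ has one value $n$ for all $i\in J$ with $\vec\imath<i<\rho$. Thus $g$ is constant on a club of $\delta$. So (2) implies (G2), and Theorem \ref{main} gives (1).

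Conversely let $N$ be an extension as in (1). Monotonicity of the power function gives (G1). Suppose that $n<g(\delta)$ in the situation above. In $N$ the class $J$ is still the class of Silver indiscernibles, so it is a club in each uncountable cardinal of $N$. Let $\rho'=\omega_1^N$, choose indiscernibles $\vec\imath\,'<\rho'<\vec\jmath\,'<\kappa$, and put $\delta'=t(\vec\imath\,',\rho',\vec\jmath\,')<\kappa$. By indiscernibility $\cf^{L[a]}\delta'=\rho'$, $g(\delta')>n$, and $g(e_{\delta'}(i))=n$ for all $i\in J$ with $\vec\imath\,'<i<\rho'$. So in $N$, $\aleph_{\delta'}$ is a singular strong limit of cofinality $\omega_1$ with gap greater than $n$, and the gap is $n$ on a club below it. This contradicts Silver's theorem.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{Regarding the power functions obtained}
The forcing collapses cardinals, and $g$ is a fixed function on ordinals which is not reinterpreted in the extension. Note that $\omega_1$ is always preserved, by (S3). Here are some instances of Theorem \ref{main}.

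Example: Let $\delta$ be a countable limit ordinal. \emph{Every} monotone pattern of finite gaps below $\aleph_\delta$ can be realized, and it can be followed by any fixed gap. Indeed (G2) says nothing about $g\res\delta$.

Example: Let $g(\omega^2\cdot\xi+\omega\cdot k)=k+1$ for all $\xi$ and all $k<\omega$, and let $g$ be as small as (G1) permits at successors. Then GCH holds on a club, while between any two successive points of this club every gap $\ge 2$ occurs at a singular strong limit cardinal.

Example: Let $1\le m<n$, $g(\omega_1)=m$, and $g(\alpha)=n$ elsewhere. Then $2^\lambda=\lambda^{+n}$ for every infinite $\lambda$, with the single exception $2^{\aleph_{\omega_1}}=\aleph_{\omega_1+m}$.

\subsection{Regarding the assumptions}
Condition (G2) asks for more than Silver's theorem does, namely constancy on a club. Below a singular cardinal this cannot be avoided at our level of large cardinals. Besides the rule from \cite{Gitik} quoted in the introduction, Gitik, Schindler and Shelah \cite{GSS} proved that projective determinacy follows if GCH holds on a stationary and co-stationary subset of a singular cardinal of uncountable cofinality. So we do not answer the question in \cite[\S12.2]{Mer07} about two stationary sets of gaps below $\aleph_{\omega_1}$.

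We impose (G2) at inaccessible $\delta$ as well, so the stationary classes of \cite{GMer06,GJ} lie outside Theorem \ref{main}. It would be interesting to combine those constructions with ours. We have not tried to make the large cardinal assumption optimal.

\end{document}
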